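\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fancybox}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\norm}[1]{\left\|#1\right\|}
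\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\Exact}{\textsc{ExactGreedy}}
\newcommand{\Approx}{\textsc{ApproxGreedy}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\Norms}{\textsc{NormsEst}}

\newenvironment{algbox}
{\begin{center}\begin{Sbox}\begin{minipage}{0.88\textwidth}}
{\end{minipage}\end{Sbox}\fbox{\TheSbox}\end{center}}

\title{A Short Analysis of Greedy Algorithms for\\
Current Flow Group Closeness Centrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The current flow closeness centrality of a vertex group is inversely
proportional to the total effective resistance from all vertices to the
group. Li, Peng, Shan, Yi and Zhang showed that a randomized greedy algorithm
chooses a group of $k$ vertices with approximation factor
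$1-\frac{k}{k-1}\cdot\frac1e-\eps$ for reducing this total, in time
$\Otil(km\eps^{-2})$ on a weighted graph with $m$ edges. We give a short proof
of their theorem. One application of the maximum principle yields both the
formula for a marginal gain and the inequality that drives the greedy method.
One estimate, based on the Cauchy--Schwarz inequality, controls all errors
caused by inexact linear solves. The proof uses no block inversion and no
eigenvalue bound, and the accuracy it asks of the linear solver does not depend
on the edge weights.
\end{abstract}

\section{Introduction}

Centrality measures rank the vertices of a network by their importance.
Current flow closeness~\cite{BF05} does so by viewing the network as a circuit
and calling a vertex central when its effective resistances to the other
vertices are small. Every path then contributes to the ranking. In tasks such
as placing resources or selecting leaders, the object to be ranked is a whole
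group of vertices.

Li, Peng, Shan, Yi and Zhang~\cite{LPS19} defined the current flow closeness
centrality (CFCC) of a group $S$ in an $n$-vertex graph as $C(S)=n/f(S)$, where
$f(S)$ sums the effective resistances from all vertices to $S$. Finding the
best group of size $k$ is NP-hard. They gave two greedy algorithms, whose
quality is measured by the decrease of $f$ from its value at the best single
vertex:
\begin{enumerate}
\item a deterministic one, with factor $1-\frac{k}{k-1}\cdot\frac1e$ and
running time $O(n^3)$ (Section~\ref{sec:exact});
\item a randomized one, with factor $1-\frac{k}{k-1}\cdot\frac1e-\eps$ and
running time\footnote{$\Otil(\cdot)$ suppresses powers of $\log n$. Running
times count arithmetic operations on real numbers.} $\Otil(km\eps^{-2})$
(Section~\ref{sec:approx}).
\end{enumerate}
The second is their main result. Its proof first establishes supermodularity
of $f$ and then derives the marginal gains by block inversion. Six further
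lemmas, involving path decompositions and bounds on traces and extreme
eigenvalues, show that approximate linear solves give every gain to small
relative error.

In this paper, we prove the same guarantees from two short lemmas and the usual
greedy recursion. Lemma~\ref{lem:compare} compares the grounded inverses of two
arbitrary groups. It replaces monotonicity, supermodularity and block
inversion. Lemma~\ref{lem:norms} replaces the six lemmas of the error analysis,
and is the main saving. It rests on two observations.
\begin{itemize}
\item A solver's error at a vertex $u$ is at most its energy error times
$\sqrt{r_u}$, where $r_u$ is the resistance from $u$ to the current group. The
gain of $u$ is a ratio, and this factor cancels in it.
\item A greedy step only needs errors that are small compared with the
\emph{largest} gain, and the largest gain is at least every $r_u$.
\end{itemize}
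Hence no quantity has to be bounded in terms of the edge weights.

The randomized algorithm is that of~\cite{LPS19} with a streamlined estimator.
A single routine, using random signs and solver accuracy $\eps/(16n)$, does the
work of both of their estimation routines. We import the same two general tools
as they do, the Johnson--Lindenstrauss lemma and a fast Laplacian solver, and
prove everything else.

\subsection{Related Works}

Supermodularity of $f$ has several proofs. They use commute times~\cite{CBP14},
recombination of flows~\cite{MS12}, or an expansion over closed
walks~\cite{FG13}, and entrywise versions appear in~\cite{AG18,LPS19}. The
shortest we know is the walk expansion. Colbrook~\cite{Co26} gives a compact
account of it, with a separate block inversion for the gain formula.
Lemma~\ref{lem:compare} packages these known facts into one statement with one
proof. That proof adapts a classical potential-theoretic argument for the
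subadditivity of hitting probabilities; see~\cite{DS84} for the maximum
principle on networks. The recursion in Lemma~\ref{lem:greedy} is due to
Nemhauser, Wolsey and Fisher~\cite{NWF78}, and its tolerance of additive errors
is folklore.

Estimating resistances by random projections and Laplacian solves is an idea
of Spielman and Srivastava~\cite{SS11}, whose error analysis is the model for
the one in~\cite{LPS19}. Fornace and Lindsey~\cite{FL24} study the same greedy
rule for column selection, again with a randomized estimate of a ratio of
diagonals. Their guarantee for Laplacians is expressed through the relative
error of the scores. Xia and Zhang~\cite{XZ25} avoid solvers by sampling
spanning forests. They use the supermodularity and gain formula
of~\cite{LPS19}, and the time bound for their forest sampler depends on the
diameter and the maximum degree. Bicriteria guarantees, which may select more
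than $k$ vertices, follow from column subset selection~\cite{YB26}. We know of
no earlier analysis of this algorithm that avoids bounds on the spectrum or the
weights.

\section{Preliminaries}

This section fixes notation and derives the elementary facts that we use.

\subsection{Notations}

Vectors and matrices are set in bold, with entries $\bx_{[u]}$ and
$\bM_{[u,v]}$. The vector $\be_u$ is a standard basis vector, $\one$ is the
all-ones vector, and $\norm{\cdot}$ is the Euclidean norm. Inequalities between
vectors or matrices are \emph{entrywise}. The matrix $\bM_{-S}$ is $\bM$
without the rows and columns in $S$, and $S+u$ means $S\cup\{u\}$. An event
holds with high probability if it fails with probability at most $n^{-c}$, for
any constant $c$ chosen in advance.

\subsection{Graphs, Laplacians, and Grounded Inverses}

Throughout, $G=(V,E,w)$ is a connected undirected graph with $n\ge2$ vertices,
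$m\le n^2$ edges and positive weights. Let $\bA$ be the $m\times n$ matrix with
a row $\sqrt{w(u,v)}\,(\be_u-\be_v)^\top$ for each edge $(u,v)$. The Laplacian
is $\bL=\bA^\top\bA$, and its kernel is spanned by $\one$. We write
$\norm{\bx}_{\bL}=\norm{\bA\bx}$.

For nonempty $S\subseteq V$, let $F_S$ be the space of vectors vanishing on
$S$, and let $\bK_S$ be $\bL_{-S}^{-1}$ padded with zeros to size $n\times n$.
For the empty set, let $F_\emptyset=\one^\perp$ and let $\bK_\emptyset$ be the
pseudoinverse $\bL^\dag$. In both cases $\bK_S$ is symmetric and positive
semidefinite with range $F_S$, and $\bK_S\bL\bx=\bx$ for $\bx\in F_S$. Thus
\begin{equation}\label{eq:reproduce}
\bx^\top\bL\bK_S\bb=\bx^\top\bb
\qquad\text{for all }\bx\in F_S,\ \bb\in\mathbb{R}^n .
\end{equation}
For $u\notin S$ we define, leaving the dependence on $S$ implicit,
\[
r_u=(\bK_S)_{[u,u]}>0,\qquad \bh_u=\bK_S\be_u/\sqrt{r_u}.
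\]
By~\eqref{eq:reproduce}, $\bx_{[u]}=\sqrt{r_u}\,\bx^\top\bL\bh_u$ for
$\bx\in F_S$. Taking $\bx=\bh_u$, and then using Cauchy--Schwarz, we get
\begin{equation}\label{eq:point}
\norm{\bh_u}_{\bL}=1,\qquad
\abs{\bx_{[u]}}\le\sqrt{r_u}\,\norm{\bx}_{\bL}\quad\text{for all }\bx\in F_S .
\end{equation}

\begin{fact}[Maximum principle]\label{fact:max}
Let $S$ be nonempty. If $\bx\ge0$ on $S$ and $\bL\bx\ge0$ outside $S$, then
$\bx\ge0$.
\end{fact}

\begin{proof}
Suppose the minimum of $\bx$ is negative. A vertex $v$ attaining it lies
outside $S$, so $\sum_{z\sim v}w(v,z)(\bx_{[v]}-\bx_{[z]})\ge0$. Hence all
neighbors of $v$ attain it too. By connectivity so does a vertex of $S$, a
contradiction.
\end{proof}

For nonempty $S$, the vector $\bK_S\be_v$ vanishes on $S$, and $\bL\bK_S\be_v$
agrees with $\be_v$ outside $S$. So Fact~\ref{fact:max} gives $\bK_S\ge0$.

\subsection{Current Flow Closeness of a Group of Vertices}

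For nonempty $S$, the number $r_u$ is the effective resistance between $u$ and
$S$. The CFCC of $S$ is $C(S)=n/f(S)$, where
$f(S)=\Tr(\bK_S)=\Tr(\bL_{-S}^{-1})$. We abbreviate $f(\{u\})$ to $f(u)$.

\begin{problem}
Given $G$ and $2\le k\le n$, find a nonempty set $S^*$ of at most $k$ vertices
that maximizes $C$, or equivalently minimizes $f$.
\end{problem}

We write $u^*$ for a vertex minimizing $f(u)$. The vectors
$\bK_{\{u\}}\be_v$ and $\bL^\dag(\be_v-\be_u)$ both solve
$\bL\bx=\be_v-\be_u$, so they differ by a multiple of $\one$. Therefore
$(\bK_{\{u\}})_{[v,v]}=(\be_v-\be_u)^\top\bL^\dag(\be_v-\be_u)$. Summing over
$v$ and using $\bL^\dag\one=0$ gives the standard identity
\begin{equation}\label{eq:single}
f(u)=n\,(\bL^\dag)_{[u,u]}+\Tr(\bL^\dag).
\end{equation}

\section{A Comparison Inequality for Grounded Inverses}

In this section, we show that moving the ground from $S$ to any other set $U$
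gains no more than the vertices of $U$ gain one at a time.

\begin{lemma}\label{lem:compare}
Let $S,U\subseteq V$ be nonempty, and let the vectors $\bh_u$ be those of $S$.
Then
\[
\bK_S-\bK_U\ \le\ \sum_{u\in U\setminus S}\bh_u\bh_u^\top ,
\]
with equality when $U=S+u$ for some $u\notin S$.
\end{lemma}

\begin{proof}
Let $\bD$ be the right side minus the left side, and let $\bx=\bD\be_v$ be any
column. Outside $S\cup U$, both $\bL\bK_S\be_v$ and $\bL\bK_U\be_v$ agree with
$\be_v$, and $\bL\bh_u$ vanishes for each $u\in U\setminus S$. So $\bL\bx=0$
there. On $S\cup U$ we have
\[
\bx_{[z]}=
\begin{cases}
(\bK_U)_{[z,v]} & \text{if } z\in S,\\[2pt]
\sum_{u\in U\setminus(S+z)}(\bh_u)_{[z]}(\bh_u)_{[v]} & \text{if } z\in U\setminus S,
\end{cases}
\]
because in the second case the term $u=z$ cancels $(\bK_S)_{[z,v]}$. These
values are nonnegative, so $\bx\ge0$ by Fact~\ref{fact:max}. When $U=S+u$ they
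are all zero, and Fact~\ref{fact:max} applies to $-\bx$ as well.
\end{proof}

For nonempty $S\ne V$, put $H_S=\max_{u\notin S}\norm{\bh_u}$. Taking traces in
Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:gain}
f(S)-f(S+u)=\norm{\bh_u}^2\quad(u\notin S),
\qquad\qquad f(S)-f(S^*)\le kH_S^2 .
\end{equation}
In particular, $H_S^2$ is the largest marginal gain at $S$.

\begin{remark}
The structural results of~\cite{LPS19} also follow, though we do not need them.
In Lemma~\ref{lem:compare}, the case $U\subseteq S$ is entrywise monotonicity.
The case $U=S+u+v$ gives $\bK_{S+v}-\bK_{S+u+v}\le\bK_S-\bK_{S+u}$, which is
entrywise supermodularity. On an unweighted $3$-regular graph,
\eqref{eq:point} with $\bx=\be_u$ gives $r_u\ge1/3$. Equality holds exactly
when $\bh_u$ is parallel to $\be_u$, that is, when all neighbors of $u$ lie in
$S$. So $f(S)\ge(n-|S|)/3$, with equality exactly for vertex covers. This is
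the NP-hardness reduction of~\cite{MS12,LPS19}.
\end{remark}

\section{A Deterministic Greedy Algorithm}\label{sec:exact}

We first turn~\eqref{eq:gain} into a guarantee that serves both algorithms.

\begin{lemma}\label{lem:greedy}
Let $0\le\eps\le1/2$. Let $S_1$ be a singleton, and for $1\le i<k$ let
$S_{i+1}$ add to $S_i$ a vertex of marginal gain at least
$(1-\eps)H_{S_i}^2$. Then for every $t\ge f(S_1)$,
\[
t-f(S_k)\ge\Bigl(1-\frac{k}{k-1}\cdot\frac1e-\eps\Bigr)\bigl(t-f(S^*)\bigr).
\]
\end{lemma}

\begin{proof}
Let $d_i=f(S_i)-f(S^*)\ge0$. By~\eqref{eq:gain},
$d_{i+1}\le(1-\frac{1-\eps}{k})\,d_i$. The map $s\mapsto s^{k-1}$ is
$(k-1)$-Lipschitz on $[0,1]$, so
\[
\Bigl(1-\frac{1-\eps}{k}\Bigr)^{k-1}
\le\Bigl(1-\frac1k\Bigr)^{k-1}+\eps
\le\frac{k}{k-1}\cdot\frac1e+\eps .
\]
Hence $d_k\le(\frac{k}{k-1}\cdot\frac1e+\eps)(t-f(S^*))$. Subtract both sides
from $t-f(S^*)$.
\end{proof}

The deterministic algorithm of~\cite{LPS19} computes all gains exactly.

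\begin{algbox}
$S=\Exact(G,k)$
\begin{enumerate}
\item Compute $\bL^\dag$ and find $u^*$ by~\eqref{eq:single}. Set
$S\gets\{u^*\}$ and compute $\bK_S$.
\item While $|S|<k$, add to $S$ a vertex $u\notin S$ maximizing
$\norm{\bh_u}$, using the update $\bK_{S+u}=\bK_S-\bh_u\bh_u^\top$.
\item Return $S$.
\end{enumerate}
\end{algbox}

\begin{theorem}[{\cite[Theorem 6.1]{LPS19}}]\label{thm:exact}
For $2\le k\le n$, $\Exact$ takes $O(n^3)$ time and returns a set $S$ of $k$
vertices with
\[
f(u^*)-f(S)\ge\Bigl(1-\frac{k}{k-1}\cdot\frac1e\Bigr)\bigl(f(u^*)-f(S^*)\bigr).
\]
\end{theorem}

\begin{proof}
The first step costs $O(n^3)$ and each later round costs $O(n^2)$. Apply
Lemma~\ref{lem:greedy} with $\eps=0$ and $t=f(u^*)$.
\end{proof}

\section{A Randomized Greedy Algorithm}\label{sec:approx}

By~\eqref{eq:point}, for every $u\notin S$,
\begin{equation}\label{eq:ratio}
r_u=\norm{\bA\bK_S\be_u}^2,\qquad
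\norm{\bh_u}=\frac{\norm{\bK_S\be_u}}{\norm{\bA\bK_S\be_u}} .
\end{equation}
The first quantity with $S=\emptyset$ determines the first greedy choice,
by~\eqref{eq:single}. The second determines all later choices. So we only need
to estimate the column norms of $\bM\bK_S$ for $\bM\in\{\bA,\bI\}$. We use the
following two published results.

\begin{lemma}[Johnson--Lindenstrauss with random signs~\cite{JL84,Ac03}]
\label{lem:jl}
Let $\bz\in\mathbb{R}^d$ and $0<\eta\le1/2$, and let $\bxi_1,\dots,\bxi_q$ be
independent and uniform in $\{\pm1\}^d$. With probability at least
$1-2e^{-q\eta^2/6}$,
\[
(1-\eta)\norm{\bz}\le\Bigl(\frac1q\sum_{j=1}^q(\bxi_j^\top\bz)^2\Bigr)^{1/2}
\le(1+\eta)\norm{\bz}.
\]
\end{lemma}

\begin{lemma}[Fast Laplacian and SDDM solvers~\cite{ST14,CKM14,KS16}]
\label{lem:solve}
Given $S\subsetneq V$, $\bb\in\mathbb{R}^n$ and $0<\delta\le1/2$, a routine
$\Solve(S,\bb,\delta)$ computes in time $\Otil(m\log(1/\delta))$ a vector
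$\by\in F_S$ that, with high probability, satisfies
\[
\norm{\by-\bK_S\bb}_{\bL}\le\delta\norm{\bK_S\bb}_{\bL}.
\]
\end{lemma}

Lemma~\ref{lem:solve} is the usual guarantee in our notation. For nonempty $S$,
solve in the symmetric diagonally dominant matrix $\bL_{-S}$ and pad with
zeros. For $S=\emptyset$, solve in $\bL$ and project the input and output onto
$\one^\perp$. A bound on expected time becomes a worst-case bound by aborting
slow runs and restarting up to $O(\log n)$ times.

\subsection{Approximation of~(\ref{eq:ratio})}

In the next routine, $d$ is the number of rows of $\bM$, and $c_0$ is a
sufficiently large constant.

\begin{algbox}
$\{\sigma_u\}_{u\notin S}=\Norms(S,\bM,\eta)$
\begin{enumerate}
\item For $j=1,\dots,q=\lceil c_0\eta^{-2}\ln n\rceil$, draw a fresh uniform
$\bxi_j\in\{\pm1\}^d$ and set $\by_j\gets\Solve(S,\bM^\top\bxi_j,\eta/n)$.
\item Return $\sigma_u=\bigl(\frac1q\sum_{j}(\by_j)_{[u]}^2\bigr)^{1/2}$ for
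all $u\notin S$.
\end{enumerate}
\end{algbox}

\begin{lemma}\label{lem:norms}
Let $S\subsetneq V$ and $\frac{1}{16n}\le\eta\le\frac12$. Let $\bM=\bA$, or let
$\bM=\bI$ with $S$ nonempty. Put $\mu=\max_{u\notin S}\norm{\bM\bh_u}$, so that
$\mu=1$ in the first case and $\mu=H_S$ in the second. Then $\Norms$ takes
$\Otil(m\eta^{-2})$ time, and with high probability
\[
\abs{\frac{\sigma_u}{\sqrt{r_u}}-\norm{\bM\bh_u}}\le2\eta\mu
\qquad\text{for all }u\notin S .
\]
\end{lemma}

\begin{proof}
The time is dominated by the $q$ solves. With high probability they all
succeed, and Lemma~\ref{lem:jl} holds for all the vectors $\bM\bh_u$. Assume
that this is so.

Every $\bx\in F_S$ satisfies $\norm{\bM\bx}_1\le n\mu\norm{\bx}_{\bL}$. For
$\bM=\bA$ this is Cauchy--Schwarz, as $\sqrt m\le n$. For $\bM=\bI$ it follows
by summing~\eqref{eq:point} over $u\notin S$, as
$\sqrt{r_u}=(\bh_u)_{[u]}\le H_S$. Apply this to the exact solution
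$\bx_j=\bK_S\bM^\top\bxi_j$. By~\eqref{eq:reproduce},
\[
\norm{\bx_j}_{\bL}^2=\bxi_j^\top\bM\bx_j\le\norm{\bM\bx_j}_1
\le n\mu\norm{\bx_j}_{\bL}.
\]
So $\norm{\bx_j}_{\bL}\le n\mu$, and the solver gives
$\norm{\by_j-\bx_j}_{\bL}\le\eta\mu$. Since
$(\bx_j)_{[u]}=\sqrt{r_u}\,\bxi_j^\top\bM\bh_u$, applying~\eqref{eq:point} to
$\by_j-\bx_j$ yields
\[
\abs{\frac{(\by_j)_{[u]}}{\sqrt{r_u}}-\bxi_j^\top\bM\bh_u}\le\eta\mu .
\]
By the triangle inequality, $\sigma_u/\sqrt{r_u}$ is within $\eta\mu$ of the
root mean square of the numbers $\bxi_j^\top\bM\bh_u$. By Lemma~\ref{lem:jl},
that root mean square is within $\eta\mu$ of $\norm{\bM\bh_u}$.
\end{proof}

\subsection{The Algorithm and Its Guarantee}

We now run the greedy method on these estimates.

\begin{algbox}
$S=\Approx(G,k,\eps)$
\begin{enumerate}
\item If $\eps<1/n$, return $\Exact(G,k)$. Otherwise set $\eta\gets\eps/16$.
\item Compute $\{a_u\}\gets\Norms(\emptyset,\bA,\eta)$ and set
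$S\gets\{u_1\}$, where $u_1=\argmin_u a_u$.
\item While $|S|<k$:
\begin{enumerate}
\item Compute $\{a_u\}\gets\Norms(S,\bA,\eta)$ and
$\{b_u\}\gets\Norms(S,\bI,\eta)$.
\item Add $\argmax_{u\notin S}b_u/a_u$ to $S$, reading $b_u/0$ as $0$.
\end{enumerate}
\item Return $S$.
\end{enumerate}
\end{algbox}

The following is the main theorem of~\cite{LPS19}, with the dependence on
$\eps$ written out.

\begin{theorem}[{\cite[Theorem 7.9]{LPS19}}]\label{thm:main}
Let $G$ be a connected graph with positive edge weights, let $2\le k\le n$, and
let $0<\eps\le1/2$. Then $\Approx$ takes $\Otil(km\eps^{-2})$ time and returns
a set $S$ of $k$ vertices that, with high probability, satisfies
\[
(1+\eps)\Tr(\bL_{-u^*}^{-1})-\Tr(\bL_{-S}^{-1})\ge
\Bigl(1-\frac{k}{k-1}\cdot\frac1e-\eps\Bigr)
\Bigl((1+\eps)\Tr(\bL_{-u^*}^{-1})-\Tr(\bL_{-S^*}^{-1})\Bigr).
\]
\end{theorem}

\begin{proof}
It suffices to check the hypotheses of Lemma~\ref{lem:greedy} with
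$t=(1+\eps)f(u^*)$. If $\eps<1/n$, they hold for $\Exact$, whose cost is
$O(n^3)=O(m\eps^{-2})$. Otherwise there are $2k-1$ calls to $\Norms$, which
gives the running time. Each call uses fresh randomness, so
Lemma~\ref{lem:norms} applies to it conditionally on the past. By a union
bound, its conclusion holds in all calls with high probability. In particular,
$a_u/\sqrt{r_u}\in[1-2\eta,1+2\eta]$ in every round.

In the first round $r_u=(\bL^\dag)_{[u,u]}$, and $a_{u_1}\le a_{u^*}$ gives
\[
r_{u_1}\le\Bigl(\frac{1+2\eta}{1-2\eta}\Bigr)^2r_{u^*}
\le\frac{r_{u^*}}{1-8\eta}\le(1+\eps)\,r_{u^*}.
\]
Since $\Tr(\bL^\dag)\ge0$, identity~\eqref{eq:single} shows that $f(u_1)\le t$.

In a later round, let $u$ be the chosen vertex and let $v$ be a vertex with
$\norm{\bh_v}=H_S$. The factors $\sqrt{r_u}$ and $\sqrt{r_v}$ cancel in the
ratios, so Lemma~\ref{lem:norms} gives
\[
\frac{\norm{\bh_u}+2\eta H_S}{1-2\eta}\ \ge\ \frac{b_u}{a_u}\ \ge\
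\frac{b_v}{a_v}\ \ge\ \frac{(1-2\eta)H_S}{1+2\eta}.
\]
As $(1-2\eta)^2/(1+2\eta)\ge1-6\eta$, we obtain
$\norm{\bh_u}\ge(1-8\eta)H_S$. By~\eqref{eq:gain}, the gain of $u$ is at least
$(1-16\eta)H_S^2=(1-\eps)H_S^2$, as required.
\end{proof}

\section{Conclusions}

We derived the guarantees of~\cite{LPS19} for maximizing current flow group
closeness from one comparison inequality and one estimate for inexact solves.
Measuring errors against the largest marginal gain removed the spectral bounds
from the analysis and the edge weights from the solver accuracy. The same
device may shorten the analysis of other greedy algorithms whose gains are
ratios of quadratic forms in an inverse Laplacian.

\end{document}
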